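\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newcommand{\NE}{{\rm NE}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{The minimum depth of nonextendible\\ Latin cuboids and hypercuboids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $d$-dimensional Latin hypercuboid of order $n$ and depth $k$ is an $n\times\cdots\times n\times k$ array on $n$ symbols with no symbol repeated in a line. It is extendible if one more layer can be added to it. For every fixed $d\geq 3$, we prove that the least depth of a nonextendible Latin hypercuboid is $(2^{1-d}+o(1))n$. In particular, the threshold for Latin cuboids is $n/4$, whereas earlier constructions have depth about $n/2$.
\end{abstract}

Keywords: Latin cuboid, Latin hypercube, multidimensional permutation, polystochastic matrix, bitrade, unavoidable array.

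MSC[2020] 05B15, 05D15, 05D40, 15B51

\section{Introduction}

Let $I=\{0,\ldots,n-1\}$. The elements of $I^d$ are called \textit{cells}. If we fix all but $k$ coordinates of a cell, we get a \textit{$k$-dimensional plane}. A $1$-dimensional plane is a \textit{line}, and its \textit{direction} is the position that varies. A set of cells is a \textit{partial permutation} if it meets every line at most once, and it is a \textit{($d$-dimensional) permutation} if it meets every line exactly once.

A \textit{$d$-dimensional Latin hypercuboid} of \textit{order} $n$ and \textit{depth} $k$ is a $d$-dimensional $n\times\cdots\times n\times k$ array with entries from $I$ in which no line contains a symbol twice. For $d=2$ it is a Latin rectangle, and for $d=3$ it is a \textit{Latin cuboid}. Each of the $k$ layers is a function $I^{d-1}\to I$ whose graph is a permutation. So a hypercuboid is the same thing as a sequence of $k$ pairwise disjoint $d$-dimensional permutations. It is \textit{extendible} if some permutation is disjoint from all of them, and \textit{completable} if it is a part of a hypercuboid of depth $n$. We write $\NE_d(n)$ for the least depth of a nonextendible hypercuboid.

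For $k<n$, the unused cells form the support of a \textit{polystochastic} matrix, that is, a nonnegative array with all line sums equal to $1$. When $d=2$, such a support always contains a permutation, and hence every Latin rectangle is completable (M.~Hall~\cite{Hall}).

For $d\geq 3$ this is no longer true. The first noncompletable cuboids were found by Hor\'ak~\cite{Horak}. Kochol~\cite{Kochol} constructed them for all depths $n/2<k\leq n-2$ and conjectured that thinner cuboids are completable. McKay and Wanless~\cite{MW} found counterexamples of small orders. Bryant, Cavenagh, Maenhaut, Pula, and Wanless~\cite{BCMPW} gave infinite families of noncompletable cuboids of depth $n/2$ and of nonextendible cuboids of depth $(n-1)/2$. Bowtell, Devillers, K\"undgen, \'O~Cath\'ain, and Wanless~\cite{BDKOW} studied the question in arbitrary dimension. To our knowledge, no family of depth below $(1/2-o(1))n$ has been known in any fixed dimension. These papers leave the following problem open.

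\begin{problem}[see \cite{BDKOW,BCMPW,MW}]\label{prob}
How thin can a nonextendible Latin cuboid or hypercuboid of order $n$ be?
\end{problem}

Lower bounds for $d=3$ come from a problem of H\"aggkvist~\cite{Hag}. An \textit{$(m,m,m)$-array} is a subset of $I^3$ with at most $m$ cells in each line, and it is \textit{avoidable} if it is disjoint from some permutation. H\"aggkvist conjectured that all such arrays with $m\leq cn$ are avoidable for some $c>0$. The proof, with a small $c$, was completed by Andr\'en, Casselgren, and \"Ohman~\cite{ACO}, and it gives $\NE_3(n)>cn$. An example of Pebody (see~\cite{CO}) shows that $c\leq 1/3$.

In this paper we solve Problem~\ref{prob} asymptotically in every dimension $d\geq 3$ by proving that $\NE_d(n)=(2^{1-d}+o(1))n$. Along the way we show that the constant in H\"aggkvist's problem is at most $1/4$.

A related work is that of Perezhogin, Potapov, Taranenko, and Vladimirov~\cite{PPTV} on polystochastic matrices of order $4$ with zero permanent. To find a permutation in the support of such a matrix, they glue small bitrades into a larger one. They then analyze permutations built from subcubes of order $2$. Bitrades and subcubes of order $2$ also appear in our proof, in the opposite regime, where the dimension is fixed and the order grows.

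Several ideas are borrowed. Switching subcubes of order $2$ to avoid forbidden cells appears in~\cite{ACO,CMP}. The use of a randomly placed algebraic structure as an absorber is due to Keevash~\cite{K1}, and we apply his decomposition theorem from~\cite{K2}. Lee~\cite{Lee} studied Steiner triple systems in dense $3$-graphs by absorption and found a parity obstruction at codegree $3n/4$. Our obstruction for $d=3$ is a partite analogue of his.

\section{Notation, auxiliary results, and the plan of the proof}

\subsection{Regular sets, sparse sets, and known tools}

Throughout, $d\geq 3$ is fixed and $n$ tends to infinity along an arbitrary sequence. All sets may depend on $n$. Asymptotic estimates are uniform over the cells, lines, and planes involved, and ``with high probability'' means with probability $1-o(1)$.

A set $A\subseteq I^d$ is \textit{nearly regular} if every line contains $(\rho+o(1))n$ of its cells for some $\rho=\rho(n)\in[2^{-d},1]$. A set of cells is \textit{$\theta$-sparse} if every $2$-dimensional plane contains at most $\theta n$ of them.

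Let $h=h(d)$ be a sufficiently large constant. A set $G$ of lines is \textit{$\eta$-typical} if the following holds for each position $i$ and each $1\leq s\leq h$. Given distinct $2$-dimensional planes $\Pi_1,\ldots,\Pi_s$ in which position $i$ varies, there are $(\eta^s+o(1))n$ values $v\in I$ such that all $s$ lines $\Pi_t\cap\{x: x_i=v\}$ belong to $G$.

\begin{proposition}[Keevash, \cite{K2}, Theorem 1.7]\label{keevash}
Fix $0<\eta<1$. If the set of lines that miss a partial permutation $P$ is $\eta$-typical, then for large $n$ the set $P$ is contained in a permutation.
\end{proposition}

In the language of~\cite{K2}, lines are the edges of the complete $d$-partite $(d-1)$-graph, and cells are its cliques on $d$ vertices. The divisibility condition of that theorem holds because, inside any plane, $P$ misses the same number of lines of each direction.

\begin{proposition}[see \cite{EGJ}]\label{nibble}
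Let $H$ be a $d$-uniform hypergraph on $n^{O(1)}$ vertices in which any two vertices lie in at most one edge and all degrees are $(1+o(1))\Delta$, where $\Delta=\Theta(n)$. For any $n^{O(1)}$ vertex sets of size $O(n)$, there is a matching in $H$ that leaves $o(n)$ vertices uncovered in each of these sets.
\end{proposition}

This is Theorem 1.2 of Ehard, Glock, and Joos~\cite{EGJ}, applied to the weight functions $e\mapsto|e\cap U|$ for the given sets $U$ of size at least $n^{2/3}$.

The next statement is the usual form of Azuma's inequality for random bijections.

\begin{proposition}[see \cite{McD}]\label{conc}
Let $Z$ be a function of independent uniformly random bijections whose domains have total size $m$. If exchanging two values of one bijection changes $Z$ by at most $c$, then
$\Pr(|Z-\mathbb{E}Z|\geq t)\leq 2\exp(-t^2/(2mc^2))$ for all $t>0$.
\end{proposition}

\begin{proposition}[Haxell, \cite{Hax}]\label{haxell}
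If the vertices of a graph of maximum degree $\Delta$ are divided into nonempty classes of size at least $2\Delta$, then some independent set contains a vertex of every class.
\end{proposition}

\subsection{Boxes and bitrades}

A \textit{bitrade} is an array with entries $0,\pm1$ in which every line is either zero or contains exactly one $1$ and exactly one $-1$. Adding a bitrade to an array does not change its line sums.

If cells $x$ and $y$ differ in all positions, then the \textit{box} $B(x,y)=\prod_i\{x_i,y_i\}$ is a subcube of order $2$, and its $2^d$ cells are its \textit{corners}. Let $\beta(x,y)$ be the bitrade supported on this box that equals $(-1)^j$ at the corners differing from $x$ in $j$ positions.

We need two fixed bitrades on $\{a,b,1,2,3,4\}^d$. The symbols $1,2,3,4$ are called \textit{free}. A bold symbol denotes a constant tuple, for example $\mathbf{a}=(a,\ldots,a)$, and we put $u=(4,4,3,\ldots,3)$. Define
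\begin{align*}
\tau_1&=-\beta(\mathbf{a},\mathbf{1}),\\
\tau_2&=-\beta(\mathbf{a},\mathbf{1})+\beta(\mathbf{3},\mathbf{1})-\beta(\mathbf{3},\mathbf{4})+\beta(u,\mathbf{2})-\beta(\mathbf{b},\mathbf{2}).
\end{align*}
The \textit{root} of $\tau_1$ is $\mathbf{a}$, and the \textit{roots} of $\tau_2$ are $\mathbf{a}$ and $\mathbf{b}$. The value at a root is $-1$. All other cells with value $-1$ are called \textit{inner}.

\begin{proposition}\label{schemes}
Each of $\tau_1$ and $\tau_2$ is a bitrade with the following properties.
\begin{enumerate}
\item Every nonroot cell of the support contains a free symbol. An inner cell has free symbols in at least two positions and does not contain both $a$ and $b$.
\item For any two distinct inner cells and any position $i$, there is a position $j\neq i$ in which these cells differ and at least one of them has a free symbol.
\end{enumerate}
\end{proposition}

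\begin{proof}
Consecutive boxes in the formula for $\tau_2$ share exactly one corner. These corners are $\mathbf{1}$, $\mathbf{3}$, $u$, and $\mathbf{2}$, and the two signs cancel at each of them. A line that meets two consecutive boxes passes through their common corner, and no line meets two nonconsecutive boxes. Hence $\tau_2$ is a bitrade. Property 1 is clear from the formulas.

Suppose that property 2 fails. Then, outside position $i$, the two cells have the same free symbols in the same places, and by property 1 there is at least one such place. The cells have the same sign, so they are not on a common line. Therefore in some position one of them has $a$ and the other has $b$. But a cell of the support containing $a$ has no free symbols except $1$, and a cell containing $b$ has none except $2$, a contradiction.
\end{proof}

A \textit{target} is a single cell $x\in I^d$ or an ordered pair $(x,x')$ of distinct cells. We associate $\tau_1$ with a single cell and $\tau_2$ with a pair. A \textit{substitution} for a target replaces, in each position $i$, the symbol $a$ by $x_i$, the symbol $b$ by $x'_i$ (for a pair), and the four free symbols by four further distinct elements of $I$. Each target has $(1-o(1))n^{4d}$ substitutions.

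Given $A\subseteq I^d$, a substitution is \textit{admissible} if it maps all nonroot cells of the support of the associated bitrade into $A$. A target is \textit{$\gamma$-removable} if it has at least $\gamma n^{4d}$ admissible substitutions. For a single cell $x$ this is a condition on the boxes $B(x,y)$ all of whose corners other than $x$ lie in $A$. A $\gamma$-removable cell has at least $\gamma n^d$ such boxes, and for large $n$ a cell with at least $2\gamma n^d$ such boxes is $\gamma$-removable.

\subsection{Main result and the plan of the proof}

\begin{theorem}\label{main}
For every fixed $d\geq3$ we have $\NE_d(n)=(2^{1-d}+o(1))n$.
\end{theorem}

The lower bound does not use the fact that the occupied cells split into permutations.

\begin{lemma}\label{lower}
Fix $\varepsilon>0$. If $n$ is large and a set $F\subseteq I^d$ has exactly $k\leq(2^{1-d}-\varepsilon)n$ cells in every line, then some permutation is disjoint from $F$.
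\end{lemma}

For the upper bound, put $V=\F_2^{d-1}$ and $q=|V|=2^{d-1}$. We first find a small set that no permutation can avoid, and then cover it by few layers.

\begin{lemma}\label{parity}
For every $n$ there are maps $\varphi_1,\ldots,\varphi_d:I\to V$, each taking every value at least $\lfloor n/q\rfloor-1$ and at most $\lceil n/q\rceil+1$ times, such that the set
$$W=\{x\in I^d:\varphi_1(x_1)+\cdots+\varphi_d(x_d)=0\}$$
meets every permutation in an odd number of cells.
\end{lemma}

\begin{lemma}\label{cover}
The set $W$ from Lemma~\ref{parity} is contained in a union of $n/q+o(n)$ pairwise disjoint permutations.
\end{lemma}

Lemmas~\ref{lower} and~\ref{cover} both follow from one statement, which derives the existence of a permutation from the existence of many bitrades of bounded size.

\begin{lemma}\label{removal}
Fix $0<\gamma<1$. Let $A$ be nearly regular, and let $D$ be an $o(1)$-sparse partial permutation disjoint from $A$. Suppose that
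\begin{enumerate}
\item every cell of $A$ is $\gamma$-removable;
\item for every permutation $P\supseteq D$, the set $P\setminus(A\cup D)$ can be partitioned into $\gamma$-removable targets.
\end{enumerate}
Then for large $n$ there is a permutation $Q$ with $D\subseteq Q\subseteq A\cup D$.
\end{lemma}

In Section~\ref{approxsec} we construct a permutation that has few cells outside $A$ and contains a large part of a random copy of a binary linear code. In Section~\ref{removalsec} we switch boxes of this code to eliminate the cells outside $A\cup D$, which proves Lemmas~\ref{removal} and~\ref{lower}. Section~\ref{thinsec} contains the proofs of Lemmas~\ref{parity} and~\ref{cover} and of Theorem~\ref{main}.

\section{Permutations lying almost inside a regular set}\label{approxsec}

In this section $A$ is any nearly regular set, $D$ is any $o(1)$-sparse partial permutation disjoint from $A$, and $0<\eta<1/2$ is a constant.

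Form a set $R$ by taking each line that misses $D$ independently with probability $\eta$. A line is \textit{blocked} if it belongs to $R$ or meets $D$. Let $A'$ consist of the cells of $A$ that lie on no blocked line. In each $2$-dimensional plane only $o(n)$ lines meet $D$. So the Chernoff bound and the union bound show that, with high probability,
\begin{itemize}
\item[(R1)] $R$ is $\eta$-typical;
\item[(R2)] every unblocked line contains $(\rho'+o(1))n$ cells of $A'$, where $\rho'=\rho(1-\eta)^{d-1}$;
\item[(R3)] every $2$-dimensional plane contains at most $2\eta n$ blocked lines of each direction.
\end{itemize}
We fix a set $R$ with these properties.

Let $\Gamma$ be an elementary abelian $2$-group of order $N$, where $2n\leq N<4n$, and regard $I$ as a subset of $\Gamma$. Take independent uniformly random bijections $\pi_1,\ldots,\pi_d:\Gamma\to\Gamma$ and put
$$\sigma(x)=\pi_1(x_1)+\cdots+\pi_d(x_d),\qquad T=\{x\in A':\sigma(x)=0\}.$$
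The function $\sigma$ is injective on every line. Hence $T$ and $T\cup D$ are partial permutations.

\begin{proposition}\label{approx}
With high probability, $T\cup D$ is contained in a permutation $P$ such that $P\setminus A$ is $2\eta$-sparse.
\end{proposition}

\begin{proof}
Let $\ell$ be an unblocked line of direction $i$. Denote by $Z_\ell$ the number of cells $x\in\ell\cap A'$ for which none of the other $d-1$ lines through $x$ meets $T$. Condition on $\pi_i$ and, for $j\neq i$, on the value of $\pi_j$ at the $j$th coordinate of $\ell$. This determines $\sigma$ on $\ell$, and at most one cell of $\ell$ has $\sigma=0$.

Take $x\in\ell\cap A'$ with $\sigma(x)\neq0$ and a direction $j\neq i$. The line of $\Gamma^d$ through $x$ in direction $j$ contains exactly one zero of $\sigma$. The $j$th coordinate of this zero is
$$\pi_j^{-1}\big(\pi_j(x_j)+\sigma(x)\big).$$
It is uniformly distributed on $\Gamma\setminus\{x_j\}$, independently for different $j$. All lines through $x$ are unblocked, so by (R2) the line of direction $j$ meets $T$ with probability $\rho'n/N+o(1)$. Therefore the conditional expectation of $Z_\ell$ is $(1+o(1))\Delta$, where
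$$\Delta=\rho'n\,(1-\rho'n/N)^{d-1}=\Theta(n).$$
Since $\sigma$ is injective on $\ell$, exchanging two of the remaining values of some $\pi_j$ changes $Z_\ell$ by at most $2$. By Proposition~\ref{conc}, with high probability $Z_\ell=(1+o(1))\Delta$ for all unblocked lines $\ell$.

Call a line \textit{open} if it is unblocked and misses $T$. Consider the hypergraph whose vertices are the open lines and whose edges are the cells of $A'$ lying on $d$ open lines. The degree of an open line $\ell$ is $Z_\ell$, and two lines share at most one cell. Proposition~\ref{nibble} gives a partial permutation $M\subseteq A'$ that meets only open lines and misses $o(n)$ open lines in each $2$-dimensional plane.

The lines missing the partial permutation $D\cup T\cup M$ are the lines of $R$ and $o(n)$ further lines in each $2$-dimensional plane. By (R1) they form an $\eta$-typical set. So Proposition~\ref{keevash} extends $D\cup T\cup M$ to a permutation $P$. In each $2$-dimensional plane this step adds $(\eta+o(1))n$ cells, one for each missed line of a given direction. Since $T\cup M\subseteq A$ and $D$ is $o(1)$-sparse, $P\setminus A$ is $2\eta$-sparse.
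\end{proof}

\section{Removal of the remaining cells}\label{removalsec}

We keep the notation of Section~\ref{approxsec} and assume the conditions of Lemma~\ref{removal}.

For a cell $z$, define $z^*\in\Gamma^d$ by
\begin{equation}\label{star}
\pi_i(z^*_i)=\pi_i(z_i)+\sigma(z)=\sum_{j\neq i}\pi_j(z_j),\qquad i=1,\ldots,d.
\end{equation}
We say that $z$ is \textit{absorbable} if $\sigma(z)\neq0$ and $B(z,z^*)\subseteq A'$. At a corner of this box that differs from $z$ in $j$ positions, $\sigma$ equals $(j+1)\sigma(z)$. So for an absorbable cell $z$, all negative entries of the bitrade $\beta(z,z^*)$ are in $T$.

An admissible substitution is \textit{good} if the images $z$ of all inner cells are absorbable and their boxes $B(z,z^*)$ are pairwise disjoint.

\begin{proposition}\label{good}
There is a constant $\omega>0$, depending only on $d$ and $\gamma$, with the following property. If $4d\,6^d\eta\leq\gamma$, then with high probability every $\gamma$-removable target has at least $\omega n^{4d}$ good substitutions.
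\end{proposition}

\begin{proof}
We begin with two counts that do not involve the bijections $\pi_i$. A cell $z\in A'$ is $\gamma$-removable, so there are at least $\gamma n^d$ boxes $B(z,y)\subseteq A$. A line through a corner of $B(z,y)$ either passes through $z$, and then it is unblocked, or has some $y_j$ among its fixed coordinates. In the second case, by (R3), it is blocked for at most $2\eta n^d$ choices of $y$. Hence
\begin{equation}\label{boxes}
|\{y:B(z,y)\subseteq A'\}|\geq\gamma n^d/2\quad\mbox{for every }z\in A'.
\end{equation}
Now fix a $\gamma$-removable target. By Proposition~\ref{schemes}(1), each line through an inner cell has a free symbol among its fixed coordinates. So its image is blocked for at most $2\eta n^{4d}$ substitutions. There are at most $d\,6^d$ such lines. Thus the set $\mathcal{E}$ of admissible substitutions that map all inner cells into $A'$ has size at least $\gamma n^{4d}/2$.

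Condition on the values of the bijections $\pi_i$ at the coordinates of the target. Take a substitution from $\mathcal{E}$, and let $z^1,\ldots,z^r$, where $r\leq 6^d$, be the images of the inner cells. Reveal the values of the bijections at the images of the free symbols. This determines the elements
$$\lambda_{l,i}=\sum_{j\neq i}\pi_j(z^l_j),\qquad 1\leq l\leq r,\quad 1\leq i\leq d.$$
By Proposition~\ref{schemes}, each of the sums $\lambda_{l,i}$ and $\lambda_{l,i}+\lambda_{l',i}$, $l\neq l'$, contains exactly once the value of some $\pi_j$, $j\neq i$, at the image of a free symbol. Given the other revealed values, this value is uniform on $N-O(1)$ elements. So with probability $1-O(1/n)$, for every $i$ the elements $\lambda_{1,i},\ldots,\lambda_{r,i}$ differ from each other and from all revealed values of $\pi_i$.

Suppose that this event occurs. By~(\ref{star}), the $i$th coordinates of $(z^1)^*,\ldots,(z^r)^*$ are then uniformly random distinct points at which $\pi_i$ has not been revealed, independently for different $i$. In particular, $\sigma(z^l)\neq0$ for all $l$. The boxes $B(z^l,(z^l)^*)$ are pairwise disjoint, since a common corner of two of them would force $z^l=z^{l'}$, contrary to Proposition~\ref{schemes}(2). Moreover, the joint distribution of the cells $(z^l)^*$ is within $O(1/n)$, in total variation, of that of independent uniform cells of $\Gamma^d$. By~(\ref{boxes}) and the inequality $N<4n$, the substitution is good with probability at least $p-o(1)$, where $p=(\gamma/(2\cdot4^d))^{6^d}$.

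Let $Z$ be the number of good substitutions in $\mathcal{E}$. We have shown that $\mathbb{E}Z\geq(\gamma p/2-o(1))n^{4d}$. Exchange the values of $\pi_i$ at two points $v$ and $v'$ that are not $i$th coordinates of the target. A substitution can change its status only in two cases:
\begin{itemize}
\item it maps a free symbol in position $i$ to $v$ or $v'$;
\item some $\lambda_{l,i}$ equals $\pi_i(v)$ or $\pi_i(v')$.
\end{itemize}
Each case covers $O(n^{4d-1})$ substitutions. In the second case this holds because $\lambda_{l,i}$ depends injectively on the image of a free symbol. By Proposition~\ref{conc}, we have $Z\geq\gamma p\,n^{4d}/4$ with probability $1-e^{-\Omega(n)}$. There are at most $n^{2d}$ targets, so we can take $\omega=\gamma p/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{removal}]
Let $\eta$ be sufficiently small in terms of $d$ and $\gamma$. Fix bijections $\pi_i$ for which the conclusions of Propositions~\ref{approx} and~\ref{good} hold, and let $P$ be the resulting permutation. Partition the $2\eta$-sparse set $P\setminus(A\cup D)$ into $\gamma$-removable targets. From now on we consider only these targets.

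A good substitution \textit{uses} a cell $t\in T$ if $t\in B(z,z^*)$ for the image $z$ of some inner cell. Let us bound the number of good substitutions, over all targets, that use a given cell $t$. By~(\ref{star}), the cell $z$ is determined by $t$, by $\sigma(z)$, and by the set of positions in which $z$ and $t$ differ. This leaves at most $2^dN$ possibilities for $z$.

Fix $z$, and fix the inner cell of $\tau_1$ or $\tau_2$ that is mapped to it. Let $J$ be the set of positions in which this inner cell has a nonfree symbol. By Proposition~\ref{schemes}(1), we have $|J|\leq d-2$, and one cell of the target agrees with $z$ on $J$. The plane of all cells that agree with $z$ on $J$ is a union of $n^{d-|J|-2}$ planes of dimension $2$. So there are at most $2\eta n^{d-|J|-1}$ possible targets. For each of them, $z$ determines $d-|J|$ of the $4d$ values in the substitution. In total, $t$ is used by at most
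$$2^dN\cdot2\cdot6^d\cdot2\eta n^{4d-1}\leq16\cdot12^d\,\eta n^{4d}$$
good substitutions.

Join two good substitutions for different targets if they use a common cell. A substitution uses at most $12^d$ cells, so this graph has maximum degree at most $16\cdot144^d\eta n^{4d}$. Since $\omega$ does not depend on $\eta$, we may assume that $32\cdot144^d\eta\leq\omega$. By Proposition~\ref{haxell}, we can select one good substitution for each target so that no cell of $T$ is used twice.

Start with the indicator array of $P$. For each target, add the image of its bitrade $\tau_1$ or $\tau_2$ under the selected substitution. Add also $\beta(z,z^*)$ for the image $z$ of each inner cell. We have added a signed sum of bitrades on boxes, so all line sums are still equal to $1$.

The term $-1$ at each such cell $z$ cancels with the term $+1$ of $\beta(z,z^*)$ at $z$. The remaining negative terms are at the cells of the targets and at the used cells of $T$. These are distinct cells of $P\setminus D$, and they include all of $P\setminus(A\cup D)$. All the added positive terms are at cells of $A$. So we obtain a nonnegative integer array with unit line sums whose support contains $D$ and lies in $A\cup D$. This support is the required permutation $Q$.
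\end{proof}

\begin{proof}[Proof of Lemma~\ref{lower}]
Put $A=I^d\setminus F$ and $D=\emptyset$. The set $A$ is nearly regular. Given any cell $x$, we choose $y_1,\ldots,y_d$ in turn so that all corners of $B(x,y)$ other than $x$ lie in $A$. The corners that become determined when we choose $y_j$ lie on $2^{j-1}$ known lines of direction $j$. Each of these lines forbids $k$ values of $y_j$, and we also need $y_j\neq x_j$. This leaves at least $n-2^{d-1}k-1\geq\varepsilon n$ choices. Hence every cell of $I^d$ is $(\varepsilon^d/2)$-removable, and Lemma~\ref{removal} applies.
\end{proof}

\section{Thin nonextendible hypercuboids}\label{thinsec}

Let $e_1,\ldots,e_{d-1}$ be the standard basis of $V$, and let $g^{(s)}$ denote the $s$th coordinate of $g\in V$.

\begin{proof}[Proof of Lemma~\ref{parity}]
For any maps $\varphi_i$, the indicator of $W$ over $\F_2$ is
$$\prod_{s=1}^{d-1}\Big(1+\varphi_1(x_1)^{(s)}+\cdots+\varphi_d(x_d)^{(s)}\Big).$$
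Expand the product. Each term $f$ involves only the coordinates from some set $J$ with $|J|\leq d-1$. A permutation $P$ has exactly $n^{d-1-|J|}$ cells with prescribed coordinates in $J$, and so
\begin{equation}\label{sum}
\sum_{x\in P}f(x)=n^{d-1-|J|}\sum_{x_J\in I^J}f(x_J).
\end{equation}
We start with maps $\varphi_i$ that take each value $\lfloor n/q\rfloor$ or $\lceil n/q\rceil$ times and adjust them.

Let $n$ be odd. By~(\ref{sum}), every term has the same sum over $P$ as over $I^d$, so $|P\cap W|\equiv|W|\pmod 2$. Since $n^d$ is odd, the function $\sum_i\varphi_i(x_i)$ takes some value $g$ an odd number of times. After we replace $\varphi_1$ by $\varphi_1+g$, the number $|W|$ is odd.

Let $n$ be even, and put $c_i=\sum_{v\in I}\varphi_i(v)$. Only the terms with $|J|=d-1$ survive in~(\ref{sum}). Therefore
$$|P\cap W|\equiv\sum_{j}\prod_{s=1}^{d-1}c_{j(s)}^{(s)}\pmod 2,$$
where $j$ runs over the injections $\{1,\ldots,d-1\}\to\{1,\ldots,d\}$. By changing at most one value of each map $\varphi_i$, we can make $c_i=e_i$ for $i<d$ and $c_d=0$. Then exactly one summand is nonzero.
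\end{proof}

\textit{Remark.} For $d=3$ the set $W$ is an unavoidable $(m,m,m)$-array with $m=\lceil n/4\rceil+1$. So the constant in H\"aggkvist's problem is at most $1/4$.

\medskip

Each term in the expansion above is independent of some coordinate, so every box has an even number of corners in $W$. Thus a single cell of $W$ is never removable when $A$ is disjoint from $W$. We show that pairs of cells are removable. This needs the following well-known fact.

\begin{proposition}\label{invertible}
For $m\geq2$, every $m\times m$ matrix over $\F_2$ is a sum of two invertible matrices.
\end{proposition}

\begin{proof}
After multiplying by invertible matrices on both sides, we may assume that the given matrix $M$ is diagonal. If $M$ is not the identity, let $C$ be the permutation matrix of a cycle of length $m$. Then $\det(M+C)=\det M+1=1$. If $M$ is the identity, let $C$ be the matrix of multiplication by an element of $\F_{2^m}\setminus\F_2$. In both cases $C$ and $M+C$ are invertible.
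\end{proof}

\begin{proposition}\label{pairs}
Let $E\subseteq I^d$ have $o(n)$ cells in every line, let $A=I^d\setminus(W\cup E)$, and put $\gamma=q^{-4d}/2$. For large $n$, every cell outside $W$ and every pair of distinct cells of $W$ is $\gamma$-removable.
\end{proposition}

\begin{proof}
Call $\varphi(x)=(\varphi_1(x_1),\ldots,\varphi_d(x_d))\in V^d$ the \textit{type} of a cell $x$. We will prescribe the types of the images of $\mathbf{1},\mathbf{2},\mathbf{3},\mathbf{4}$ so that all nonroot cells of the support are mapped outside $W$. This is sufficient. Indeed, there are $(1+o(1))(n/q)^{4d}$ substitutions with prescribed types. Each nonroot cell of the support contains a free symbol, so only $o(n^{4d})$ substitutions map one of these cells into $E$.

For a single cell $x\notin W$, give all four images the type $\varphi(x)$. Then all corners of the image of $B(\mathbf{a},\mathbf{1})$ have this type and lie outside $W$.

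Now let $x,x'\in W$. A tuple from $V^d$ with zero sum is determined by its first $d-1$ entries, which form a square matrix over $\F_2$. Call the tuple \textit{generic} if this matrix is invertible. No nonempty proper subset of the entries of a generic tuple has zero sum. So if the types of two opposite corners of a box have zero sums and generic difference, then these two corners are the only ones in $W$.

Give $\mathbf{3}$ the type $(0,\ldots,0)$ and give $\mathbf{4}$ the type $(e_1,e_1,e_2,\ldots,e_{d-1})$. Then the only corners of $B(\mathbf{3},\mathbf{4})$ mapped into $W$ are $\mathbf{3}$ and $u$. By Proposition~\ref{invertible}, there is a type for $\mathbf{1}$ whose differences with $\varphi(x)$ and with the type of $\mathbf{3}$ are both generic. Likewise, there is a type for $\mathbf{2}$ whose differences with $\varphi(x')$ and with the type of $u$ are both generic.

Among the corners of the five boxes of $\tau_2$, only $\mathbf{a},\mathbf{1},\mathbf{3},u,\mathbf{2},\mathbf{b}$ are now mapped into $W$. The first and the last of them are the roots, and $\tau_2$ vanishes at the other four.
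\end{proof}

\begin{proof}[Proof of Lemma~\ref{cover}]
We first cover most of $W$. Take a map $\varphi_{d+1}:I\to V$ that attains each value $n/q+O(1)$ times, and put
$$\widehat{A}=\{(x,l)\in I^d\times I:\varphi_1(x_1)+\cdots+\varphi_d(x_d)=\varphi_{d+1}(l)\}.$$
This is a nearly regular set in dimension $d+1$. Apply Proposition~\ref{approx} to it with $D=\emptyset$. Since $\eta$ may be any small constant, there are a positive $\theta=\theta(n)\to0$ and a $(d+1)$-dimensional permutation $\widehat{P}$ such that $\widehat{P}\setminus\widehat{A}$ is $\theta$-sparse.

The sets $P_l=\{x:(x,l)\in\widehat{P}\}$, $l\in I$, partition $I^d$ into permutations. Let $S$ be the union of the $n/q+O(1)$ permutations $P_l$ with $\varphi_{d+1}(l)=0$. If $x\in P_l$ lies in the symmetric difference $S\triangle W$, then $(x,l)\notin\widehat{A}$. For a line $\ell$ of $I^d$, the set $\ell\times I$ is a $2$-dimensional plane. Hence every line contains at most $\theta n$ cells of $S\triangle W$.

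Next we divide $W\setminus S$ into small parts. Color its cells one at a time with $\lceil\theta^{1/2}n\rceil$ colors. For a cell $x$, exclude the colors that already occur on a line through $x$. Exclude also the colors that already occur at least $\theta^{1/4}n$ times in some $2$-dimensional plane through $x$. Such a plane has at most $\theta n^2$ cells of $W\setminus S$, so at most
$$d\theta n+\binom{d}{2}\theta^{3/4}n<\theta^{1/2}n$$
colors are excluded, and the coloring can be finished. Discard the empty color classes, and split off one cell from each class of even size. We obtain a partition of $W\setminus S$ into $t=o(n)$ partial permutations $D_1,\ldots,D_t$. Each of them has odd size and is $(\theta^{1/4}+1/n)$-sparse.

Finally, we construct pairwise disjoint permutations $Q_1,\ldots,Q_t$ that avoid $S$ and satisfy $Q_j\cap W=D_j$. Suppose that $Q_1,\ldots,Q_{j-1}$ have been found, and put
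$$E=(S\cup Q_1\cup\cdots\cup Q_{j-1})\setminus W,\qquad A=I^d\setminus(W\cup E).$$
Each line has at most $\theta n+t=o(n)$ cells of $E$. So $A$ is nearly regular with $\rho=1-1/q$, and Proposition~\ref{pairs} applies. In particular, every cell of $A$ is $\gamma$-removable.

Let $P\supseteq D_j$ be a permutation. Both $|P\cap W|$ and $|D_j|$ are odd, so the cells of $(P\cap W)\setminus D_j$ can be grouped into pairs. The other cells of $P\setminus(A\cup D_j)$ lie outside $W$, and we take them as single targets. All these targets are $\gamma$-removable.

Lemma~\ref{removal} now gives a permutation $Q_j$ with $D_j\subseteq Q_j\subseteq A\cup D_j$, as required. All error terms are bounded independently of $j$. So for large $n$ every step succeeds, since otherwise the first failing steps would form a sequence contradicting Lemma~\ref{removal}.

The permutations that form $S$, together with $Q_1,\ldots,Q_t$, are pairwise disjoint and cover $W$.
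\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The union of the layers of a hypercuboid of depth $k$ has exactly $k$ cells in each line. By Lemma~\ref{lower}, for every $\varepsilon>0$ and all large $n$ we have $\NE_d(n)>(2^{1-d}-\varepsilon)n$.

By Lemma~\ref{cover}, there is a hypercuboid of depth $(2^{1-d}+o(1))n$ whose layers cover $W$. By Lemma~\ref{parity}, every permutation meets $W$, so this hypercuboid is not extendible.
\end{proof}

\textit{Remark.} Theorem~\ref{main} also gives noncompletable hypercuboids of depth $(2^{1-d}+o(1))n$, so Kochol's conjecture fails even asymptotically. We do not determine the least depth of a noncompletable hypercuboid, which may be smaller.

\end{document}
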